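# The Donaldson–Smith invariant and the Gromov invariant without the high-degree hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Usher proved that the Donaldson–Smith invariant of a symplectic Lefschetz fibration over $S^2$ equals Taubes's Gromov invariant for classes of smaller area than the fibre. We replace the area hypothesis by topological conditions, over a base of any genus. Let $g$ be the fibre genus and $r$ the degree of the class on a fibre. For minimal symplectic 4-manifolds the two invariants agree whenever $2r\le g-2$ or $r\ge g+1$. This range is optimal: for every other pair $(g,r)$ we give a counterexample. We also treat non-minimal manifolds when $2r\le g-2$ or $r\ge 2g+1$.

## 1. Introduction

Let $f\colon (X,\omega)\to B$ be a symplectic Lefschetz fibration of a closed connected 4-manifold over a closed surface. The fibres $F_t$ are connected, of genus $g$ and class $F$. As in [DS, S], each singular fibre is irreducible with one node; Section 8 relaxes this. Let $K$ be the canonical class. For $A\in H_2(X;\mathbb Z)$ put
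$$r=A\cdot F,\qquad d(A)=\tfrac12(A^2-K\cdot A).$$
We assume $r\ge0$ and $d(A)\ge0$.

A *system of constraints* $\Gamma=(\Gamma_i)$ is an ordered collection of points and oriented embedded circles, lying in distinct regular fibres $F_{t_i}$. Put $c_i=2$ for a point and $c_i=1$ for a circle. We require $\sum c_i=2d(A)$. Put $\theta=1$ if some $\Gamma_i$ is a point, and $\theta=0$ otherwise.

Taubes's invariant $Gr(A;\Gamma)$ counts pseudoholomorphic submanifolds of $X$ that meet the constraints [T1, T2]. The Donaldson–Smith invariant $DS(A;\Gamma)$ counts pseudoholomorphic sections of the relative Hilbert scheme of $r$ points on the fibres [DS, S].

### Previous results

Smith conjectured that $DS=Gr$ for pencils of high degree, and outlined a proof modulo 2 in the absence of square-zero tori [S]. Usher proved the conjecture.

**Theorem (Usher [U1]).** *If $B=S^2$, the constraints are points, and $\omega(A)<\omega(F)$, then $DS=Gr$.*

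Usher [U2] and Perutz [P1, P2] extended the definition of $DS$ to arbitrary bases and to circle constraints. Perutz's Lagrangian matching invariants generalise $DS$ to broken fibrations, and he conjectured that they equal the Seiberg–Witten invariants. His monotone and weakly monotone ranges are $r\ge g$ and $2r\le g-1$. Apart from computations in special families, Usher's theorem is, to my knowledge, the strongest comparison known.

### New results

We use the standard condition

**(E)** $A\cdot E\ge-1$ for every symplectically embedded sphere $E$ of square $-1$.

It is vacuous if $X$ is minimal. Without it, multiply covered exceptional spheres occur and Taubes's count has to be modified [M, LL2]. It is not listed in [U1], but the dimension count at the end of [U1, §5] needs a condition of this kind.

**Theorem A.** *Let $B$ have any genus and let $A$ satisfy (E). Then*
$$DS(A;\Gamma)=Gr(A;\Gamma)$$
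*in each of the following cases:*

- *(a) $2r\le g-2$;*
- *(b) $X$ is minimal and $r\ge g+\theta$;*
- *(c) $r\ge 2g+\theta$;*
- *(d) $\omega(A)<\omega(F)$.*

Cases (a)–(c) involve no condition on areas. Case (d) extends Usher's theorem to all bases and to circle constraints. The proof of (b) uses minimality only to exclude exceptional spheres that map onto $B$, so it applies whenever $B$ has positive genus.

**Theorem B.** *Let $r\ge 0$ and $g-1\le 2r\le 2g$. Take the fibration $\Sigma_g\times S^2\to S^2$, the class $A=r[S^2]+F$, and $d=2r-g+1$ point constraints. Then*
$$|Gr(A;\Gamma)|=2^g,\qquad 0\le DS(A;\Gamma)=2^g-d\binom gr-2\sum_{i>r}\binom gi<2^g .$$

Thus $DS=Gr$ holds for all minimal fibrations, classes and constraints with given $(g,r)$ **if and only if** $2r\le g-2$ or $r\ge g+1$. This is Perutz's range with its two endpoints removed.

The $\mathrm{Spin}^c$ structure $\mathfrak s_A$ associated with $A$ has $\langle c_1(\mathfrak s_A),F\rangle=2(r-g+1)$. Case (b) with $\theta=0$ and Taubes's theorem $SW=\pm Gr$ [T2] give the following.

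**Corollary C.** *Let $X$ be minimal with $b^+>1$. If $d(A)=0$ and $\langle c_1(\mathfrak s_A),F\rangle>0$, then $SW(\mathfrak s_A)=\pm DS(A)$.*

By simple type and conjugation symmetry, a single fibration therefore determines $SW(\mathfrak s)$ up to sign whenever $\langle c_1(\mathfrak s),F\rangle\neq0$.

I do not settle the case of non-minimal $X$ with $g+\theta\le r<2g+\theta$, nor that of classes violating (E).

### Method

As in [S, U1], we compare the invariants using almost complex structures that make $f$ holomorphic. Without the area hypothesis, holomorphic cycles can contain fibres.

For large $r$ we exclude such cycles by an index count of a kind familiar from periodic Floer homology [H, Ch]. For small $r$ they can occur in families of excess dimension. We then perturb the almost complex structure so that each fibre has a neighbourhood resembling a nontrivial affine line bundle. A rescaling argument shows that these cycles disappear (Section 4).

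Section 5 compares the weights of the remaining curves. For $B=S^2$ and point constraints this is the core of [U1]. We give a separate proof in the generality needed here. Its strategy, deformation to a local model, comes from [T1, U1, IP2].

## 2. The two invariants

### 2.1 Fibred almost complex structures

Fix a complex structure on $B$ and an $\omega$-tame almost complex structure $j_*$ that makes $f$ holomorphic and is integrable near the singular fibres. We take the existence of $j_*$ as part of the definition of a symplectic Lefschetz fibration. Fix a union $\mathcal N$ of small closed balls around the critical points.

An almost complex structure $j$ is *fibred* if it makes $f$ holomorphic and agrees with $j_*$ on the fibres and on $\mathcal N$. Fibred structures form an affine space $\mathcal J$. We take them of class $C^\ell$, with $\ell$ large and finite. Any bounded subset of $\mathcal J$ is tamed by $\omega+\lambda f^*\omega_B$ for large $\lambda$, where $\omega_B$ is an area form.

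A *fibred chart* $(z,w)$ consists of a holomorphic coordinate $z$ on $B$ and a smooth function $w$ that is a holomorphic coordinate on each fibre. Its domain may be disconnected. In such a chart
$$T^{0,1}_j=\langle\partial_{\bar w},\ \partial_{\bar z}+b(z,w)\partial_w\rangle .$$
A graph $w(z)$ is $j$-holomorphic exactly when $\partial_{\bar z}w=b(z,w)$. The structure is integrable exactly when $\partial_{\bar w}b=0$.

A *cycle* is a finite sum of irreducible holomorphic curves with positive integer coefficients. It is *constrained* if it meets every $\Gamma_i$, and *horizontal* if no component lies in a fibre. By Gromov compactness, cycles in a fixed class for a convergent sequence of tame structures have a subsequence that converges as currents, with Hausdorff convergence of supports.

### 2.2 Taubes's invariant

Let $J$ be tame. Let $C$ be a connected embedded $J$-curve that meets certain constraints, once each, with $\sum c_i=2d(C)$ over these constraints. The normal Cauchy–Riemann operator $D_C$ and the linearised constraints give an operator of index zero,
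$$L_C\colon W^{1,p}(N_C)\to L^p(\Lambda^{0,1}\otimes N_C)\oplus\bigoplus\mathbb R^{c_i},\qquad p>2 .$$
Call $C$ *regular* if $L_C$ is invertible. The standard orientation of $\ker D_C$ then gives a sign $\varepsilon(C)$. We use the same orientation convention for circle constraints in both invariants.

A *null torus* is an embedded holomorphic torus of square zero. A pair $(C,m)$ is *nondegenerate* in either of two cases:

- $m=1$ and $C$ is regular;
- $C$ is a null torus and the pullback of $D_C$ to every unbranched cover of degree at most $m$ is invertible.

Taubes assigns an integer $\mathrm{gr}(C,m)$ to each such pair, with $\mathrm{gr}(C,1)=\varepsilon(C)$. For null tori we use the description of Ionel and Parker [IP1, §4]. There is a universal power series $\Phi$ with constant term 1 such that, to the order of nondegeneracy,
$$1+\sum_{m\ge1}\mathrm{gr}(C,m)T^m=\prod_{l\ge1}\Phi(T^l)^{\frac1l\sum_{\Lambda}\varepsilon(C,\Lambda)} .\tag{1}$$
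Here $\Lambda$ runs over the subgroups of index $l$ in $\pi_1C$, and $\varepsilon(C,\Lambda)$ is the sign of the pullback of $D_C$ to the corresponding cover. If all these signs are positive, then $\mathrm{gr}(C,m)=1$.

A *Taubes cycle* is a constrained cycle $Z=\sum m_aC_a$ whose components are disjoint and whose pairs $(C_a,m_a)$ are nondegenerate. Its weight is
$$\mathrm{gr}(Z)=\pm\prod_a\mathrm{gr}(C_a,m_a),$$
where the sign is that of the permutation grouping the circles by components. For generic tame $J$ and generic constraints, $Gr(A;\Gamma)$ is the sum of the weights of the Taubes cycles in class $A$ [T1, T2, IP1].

We record some standard facts. When working near a curve $C$, we keep only the constraints that $C$ meets.

**Lemma 1.** *Let $U$ be a tubular neighbourhood of a connected embedded $J$-curve $C$, and let $J'$ be tamed by the same form as $J$.*

1. *An irreducible $J'$-curve in $\bar U$ has class $k[C]$ with $k\ge1$. If $k=1$ or $C$ is a null torus, it is embedded and has the genus of $C$.*
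2. *In those two cases, as $U$ shrinks and $J'\to J$, such curves with fixed $k$ subconverge as maps to unbranched covers of $C$.*
3. *If $(C,m)$ is nondegenerate, $U$ is small and $J'$ is close to $J$, then $\bar U$ contains exactly one constrained $J'$-cycle of class $m[C]$. It is $mC'$, where $C'$ is the deformation of $C$, and it has the same weight.*

*Proof.* Positivity of area gives $k\ge1$. The normalisation maps to $C$ with degree $k$, so its genus is at least that of $C$. In the two stated cases, adjunction gives equality and embeddedness.

In a Gromov limit, every nonconstant component covers $C$. Degree and genus leave room for only one component, and the cover is unbranched. This proves (2). Statement (3) follows from (2) and the implicit function theorem, applied on each cover of degree at most $m$. ∎

### 2.3 The Donaldson–Smith invariant

Let $\Pi\colon Y\to B$ be the relative Hilbert scheme of $r$ points. Its regular fibres are the symmetric products $S^rF_t$. Taking underlying 0-cycles gives the *cycle class* map $H_2(Y)\to H_2(X)$. We use the following facts.

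- $Y$ is a closed smooth manifold. Near a subscheme with several support points, it is the fibre product over $B$ of the corresponding local Hilbert schemes [DS], [S, §3].
- $Y$ has a distinguished deformation class of closed 2-forms $\Omega$ that are Kähler along the fibres [P2, §2].
- A smooth section with cycle class $A$ has real index $2d(A)$ [S, §4], [P2, Theorem D].

In a fibred chart, the power sums $\sigma_k=\sum_a w_a^k$, for $1\le k\le r$, are fibre coordinates on $Y$. A fibred $j$ induces a continuous almost complex structure $\mathbb J_j$ on $Y$. It is standard on the fibres, and its holomorphic sections are the $W^{1,p}$ solutions of
$$\partial_{\bar z}\sigma_k=k\sum_a w_a^{k-1}\,b(z,w_a).\tag{2}$$
On a factor supported near a node, it is the integrable structure of the Hilbert scheme. The definition is independent of charts, because this is so on the dense set where the points are distinct.

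The next lemma is the tautological correspondence of [S, U1]; see also [ST].

**Lemma 2.** *The rule $s_Z(t)=Z\cap F_t$ is a bijection from horizontal $j$-cycles of degree $r$ to $\mathbb J_j$-holomorphic sections.*

*Proof.* On a factor supported near a node, this is the universal property of the Hilbert scheme. Elsewhere, the power sums of a cycle are continuous and satisfy (2) off a finite set. They therefore satisfy it weakly and lie in $W^{1,p}$.

Conversely, take a solution over a disc, and let $q$ be the largest number of distinct points in its divisors. On the open set where there are $q$ distinct points, their multiplicities $m_a$ are locally constant. Using product charts, each point satisfies $\partial_{\bar z}w_a=b(z,w_a)$ there.

The function $\Delta=\det(\sigma_{k+l})_{0\le k,l<q}$ is a polynomial in the coordinates, so it lies in $W^{1,p}$. It equals $\prod m_a\prod_{a<a'}(w_a-w_{a'})^2$ on that open set and vanishes elsewhere. Since $b$ is Lipschitz, $|\partial_{\bar z}\Delta|\le \mathrm{const}\cdot|\Delta|$ almost everywhere. By the similarity principle, the zeros of $\Delta$ are isolated. Near a zero, the branches $w_a$ become single valued after a substitution $z=\zeta^k$. They extend by removal of singularities. ∎

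Call an almost complex structure on $Y$ *admissible* if it has the form $\mathbb J_{j_*}+\gamma\circ d\Pi$, where $\gamma\colon\Pi^*TB\to TY$ is continuous and $d\Pi\circ\gamma=0$. This changes only the right side of (2). Bounded families of admissible structures are tamed by $\Omega+\lambda\Pi^*\omega_B$ for large $\lambda$. Each $\mathbb J_j$ is a $C^0$ limit of smooth admissible structures: smooth the right side of (2) and use a partition of unity. For an admissible structure, a stable map of the genus of $B$ and of degree one over $B$ consists of a section and trees of holomorphic spheres in fibres.

Let $\hat\Gamma_i=\Gamma_i+S^{r-1}F_{t_i}\subset Y_{t_i}$. Then
$$DS(A;\Gamma)=\sum_\beta GW^Y_{g(B),\beta}(\hat\Gamma_1,\hat\Gamma_2,\dots),$$
where $\beta$ runs over the homology classes of smooth sections with cycle class $A$. It is unchanged by deformations of $j_*$ and $\Gamma$.

We use one further property of Gromov–Witten invariants, common to all their constructions. If, for some smooth tame structure, all constrained stable maps in class $\beta$ are transversally cut out sections, then the invariant is their signed count.

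## 3. Generic fibred structures

Let $C$ be an embedded horizontal $j$-curve. Call a point of $C\setminus\mathcal N$ *free* if $C$ is transverse to the fibre there. All but finitely many points of $C\setminus\mathcal N$ are free.

Near a free point, choose a fibred chart with $C=\{w=0\}$. Adding to $b$ a cut-off term $a(z)w$, with $a(z)$ real linear, keeps $C$ holomorphic and changes $D_C$ by $-a$. Hence:

**(P)** Any smooth zeroth-order term supported in the free points can be added to $D_C$ by changing $j$ in $\mathcal J$, keeping $C$ holomorphic. A complex linear term preserves integrability near $C$.

For an irreducible horizontal curve $C$ of geometric genus $g_C$, define $\mathrm{sing}(C)$ by
$$C^2+K\cdot C=2g_C-2+2\,\mathrm{sing}(C).$$
It is nonnegative and vanishes exactly when $C$ is embedded. Let $c(C)$ be the sum of the $c_i$ over all points of the normalisation that map to constraints.

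**Lemma 3.** *For $j$ in a residual subset of $\mathcal J$:*

1. *Every irreducible horizontal curve satisfies $c(C)\le 2d(C)-2\,\mathrm{sing}(C)$. If $c(C)=2d(C)$, then $C$ is embedded and regular, misses the critical points of $f$, and is transverse to the fibres at its constraints.*
2. *For every horizontal null torus $C$ and every $m$, the pair $(C,m)$ is nondegenerate.*

*Proof.* (1) Consider the universal moduli space of simple horizontal maps $u$ with distinct marked points. At these points we impose incidence conditions, and possibly the condition $d(f\circ u)=0$. The usual transversality proofs [MS, Chapter 3], [CM, §6] reduce, by unique continuation, to showing that an element of the cokernel vanishes on some open set.

Choose a small disc of injective points, away from the marked points and from $u^{-1}(\mathcal N)$, on which $u$ is transverse to the fibres. Variations of $j$ in $\mathcal J$ produce all vertical $(0,1)$-forms supported there. Variations of the complex structure of the domain produce all those tangent to $u$. Together they span, so the cokernel element vanishes on the disc.

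The unconstrained index is $2(g_C-1-K\cdot C)=2d(C)-2\,\mathrm{sing}(C)$. Each incidence with $\Gamma_i$ lowers it by $c_i$. Passing through a critical point, or being tangent to the fibre at a constraint, lowers it by a further 2. The Sard–Smale theorem gives (1).

(2) Let $C$ be a horizontal null torus. The antilinear part $D''$ of $D_C$ is given by the Nijenhuis tensor, so it vanishes on $C\cap\mathcal N$. The $(0,1)$-forms supported in any open set span $H^{0,1}(C)$. So there is a complex linear term $a_0$, supported in the free points, such that $D_C-D''+a_0$ defines a non-torsion holomorphic line bundle. This operator is invertible on every unbranched cover.

Approximate $a_0-D''$ in $L^p$ by a smooth term $a$ supported in the free points. Then $D_C+a$ is invertible on the finitely many covers of degree at most $m$. By analytic Fredholm theory, so is $D_C+\tau a$ for all small $\tau\ne0$.

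By (P), degeneracy of $(C,m)$ is therefore a closed, nowhere dense condition on the universal moduli space. The regular part of that space is covered by countably many open sets that project diffeomorphically to open sets of $\mathcal J$. Together with (1), Baire's theorem gives (2). ∎

**Lemma 4.** *Let $j$ be $\omega$-tame and as in Lemma 3, and assume (E). Every horizontal constrained cycle in class $A$ is a Taubes cycle whose components satisfy $c(C)=2d(C)$. In cases (b), (c) and (d), every constrained cycle in class $A$ is horizontal.*

*Proof.* For an irreducible horizontal curve, Lemma 3 and adjunction give $C^2\ge g_C-1+2\,\mathrm{sing}(C)$. So either $C^2\ge0$, or $C$ is an embedded sphere of square $-1$. Such a sphere has $d=0$ and meets no constraint.

Write the class of a constrained cycle as $A=P+V+kF$. Here $V=\sum v_EE$ collects the exceptional spheres, and $P=\sum m_aC_a$ collects the other horizontal components. We have
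$$d(P)=\sum_a\Big(m_ad(C_a)+\binom{m_a}2C_a^2\Big)+\sum_{a<a'}m_am_{a'}\,C_a\cdot C_{a'}\ \ge\ \sum_a d(C_a).$$
Each fibre contains at most one constraint, and $c_i\le1+\theta$. Thus
$$2d(P)\ge\sum_a 2d(C_a)\ge\sum_a c(C_a)\ge 2d(A)-(1+\theta)k.\tag{3}$$
On the other hand, expanding $d(P+V+kF)$ and using $K\cdot E=-1$ gives
$$d(A)-d(P)=k\big(r-g+1-\tfrac12F\cdot V\big)+\tfrac12P\cdot V+\tfrac12\sum_Ev_E(A\cdot E+1).\tag{4}$$
The last two terms are nonnegative, by positivity of intersections and (E).

Suppose $k\ge1$. Then (3) and (4) give
$$r-g+1-\tfrac12F\cdot V\le\tfrac12(1+\theta).$$
In case (b), $V=0$ and the left side is at least $1+\theta$. In case (c), $F\cdot V\le r$ and the left side is at least $1+\theta/2$. Both are contradictions. In case (d), $k\ge 1$ is excluded by area.

Suppose $k=0$. Then all the inequalities above are equalities. So the $C_a$ are disjoint and satisfy $c(C_a)=2d(C_a)$, and each constraint is met once. If $m_a>1$, then $d(C_a)=C_a^2=0$, so $C_a$ is a null torus.

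Also $P\cdot V=0$, and $V\cdot E=A\cdot E=-1$ for every component $E$ of $V$. If two components $E,E'$ met, these equations would give both $v_E>v_{E'}$ and $v_{E'}>v_E$. So the components of $V$ are disjoint, and each $v_E=1$. Lemma 3 gives nondegeneracy. ∎

## 4. Removing fibre components when $2r\le g-2$

Throughout this section $2r\le g-2$. Let $\tilde F_t$ be the normalisation of $F_t$. Its genus is $g$ or $g-1$.

**Lemma 5.** *After a small perturbation of $j_*$, the following hold.*

**(G1)** *No $\tilde F_t$ has a nonconstant meromorphic function of degree at most $r$.*

**(G2)** *There is a smooth family $\nu_t\in\Omega^{0,1}(F_t)\otimes T_tB$, vanishing on $\mathcal N$, such that $[\nu_t]$ has nonzero image in $H^1(\tilde F_t,\mathcal O(D))\otimes T_tB$ for every $t$ and every effective divisor $D$ of degree at most $r$.*

*Proof.* (G1) is automatic for $r\le1$. Otherwise, by Riemann's count, the curves of genus $g'\ge g-1$ that have such a function form an analytic subset of Teichmüller space of dimension at most $2g'+2r-5$. Its complex codimension is at least $g'+2-2r\ge3$.

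Beltrami differentials supported in any disc span the tangent space of Teichmüller space. First perturb each singular fibre in a disc outside $\mathcal N$, so that its normalisation avoids this subset. Doing so in a holomorphic product chart, independently of $z$ for small $z$, preserves integrability near the fibre. Nearby smooth fibres then satisfy (G1) too. Indeed, a limit of covers of $\mathbb P^1$ of degree at most $r$ is an admissible cover [HM], which would give such a function on the normalisation. Over the rest of $B$, a generic family with two real parameters avoids the subset.

For (G2) it suffices to consider $\deg D=r$. The kernel of $H^1(\mathcal O)\to H^1(\mathcal O(D))$ is the image of $H^0(\mathcal O_D(D))=T_DS^r\tilde F_t$. So the classes to be avoided are parametrised by a manifold of real dimension $4r$, depending smoothly on the regular value $t$.

The value $[\nu_t]$ at any given $t$ can be varied arbitrarily by forms vanishing on $\mathcal N$. A generic $\nu$ avoids the bad classes over the regular values because $4r+2<2g$. It avoids them over the critical values because $4r<2(g-1)$. ∎

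Let $j$ be an $\omega$-tame fibred structure. Away from the critical points, choose a $j$-invariant complement $H\cong f^*TB$ to the vertical tangent bundle. Regard $\nu$ as an antilinear endomorphism of $TX$ that takes values in $H$ and vanishes on $H$. Then $\nu^2=0$, so
$$J_\epsilon=j+\epsilon\nu$$
is an almost complex structure. It is $\omega$-tame for small $\epsilon$.

**Proposition 6.** *Let $\epsilon_n\ge0$ tend to $0$, and let $Z_n$ be $J_{\epsilon_n}$-cycles in class $A$ converging to a $j$-cycle $Z$. Whenever $\epsilon_n=0$, assume that $Z_n$ is horizontal. Then $Z$ is horizontal.*

*Proof.* Suppose $Z$ contains a fibre $F_0$. Choose a holomorphic coordinate $z$ on $B$ centred at its image, with Euclidean area form $\alpha$. Let $F^\circ$ be the smooth part of $F_0$, and let $\omega_0=\omega|_{F^\circ}$. Radial parallel transport gives an open embedding $\Psi$ of a neighbourhood of $F^\circ\times\{0\}\subset F^\circ\times\mathbb C$ into $X$, with $f\Psi(x,z)=z$.

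*Step 1: the scale.* Choose a smooth compactly supported function $\chi\ge0$ on $F^\circ$ with $\int\chi\,\omega_0=2$, and extend it using $\Psi$. On a small disc around $0$ consider the positive measures $\mu_n=f_*(\chi\,\omega|_{Z_n})$. They converge weakly to a measure whose only atom is at $0$, with mass at least 2.

Fix a smaller closed disc $D_0$ around $0$. Let $\rho_n$ be the least $\rho\ge\epsilon_n$ such that some closed disc of radius $\rho$ centred in $D_0$ has $\mu_n$-measure at least 1. Let $z_n$ be the centre of such a disc.

We have $\rho_n>0$, since $\mu_n$ has no atoms when $\epsilon_n=0$. Weak convergence gives $\rho_n\to0$ and $z_n\to0$. After passing to a subsequence, $\epsilon_n/\rho_n\to c\in[0,1]$.

*Step 2: the limiting surface.* Put $\Psi_n(x,\zeta)=\Psi(x,z_n+\rho_n\zeta)$. Rescaling multiplies the horizontal-to-vertical block of $J_{\epsilon_n}$ by $\rho_n$, and the vertical-to-horizontal block by $\rho_n^{-1}$. So on compact subsets of $F^\circ\times\mathbb C$,
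$$\Psi_n^*\omega\to\omega_0,\qquad \Psi_n^*J_{\epsilon_n}\to J_\infty=\begin{pmatrix}j|_{F_0}&0\\ c\nu_0&i\end{pmatrix}.$$
The structure $J_\infty$ extends to $\tilde F_0\times\mathbb C$. A graph $\zeta=\phi(x)$ is holomorphic exactly when
$$\bar\partial\phi=\tfrac{ic}{2}\,\nu_0 .\tag{5}$$
Local solutions $\phi$ of (5) give holomorphic coordinates $(x,\zeta')$, where $\zeta'=\zeta-\phi(x)$. Thus $J_\infty$ makes $\tilde F_0\times\mathbb C$ a holomorphic affine line bundle. Adding a section $S_\infty$ at infinity gives a ruled surface $W$.

*Step 3: the limiting curve.* Fix a metric on $X$. Since $df\circ J_\epsilon=i\,df+O(\epsilon)$, there is a constant $C_1$ with
$$f^*\alpha(v,J_\epsilon v)\ge\tfrac12|df(v)|^2-C_1\epsilon^2|v|^2 .$$
Put $\omega_n=\omega+\lambda\rho_n^{-2}f^*\alpha$. Since $\epsilon_n\le\rho_n$, we can fix $\lambda>0$ so small that
$$\omega_n(v,J_{\epsilon_n}v)\ge C_2\big(|v|^2+\rho_n^{-2}|df(v)|^2\big)$$
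with $C_2>0$ independent of $n$. Moreover $f_*Z_n=r[B]$ as currents. So the integral of $\omega_n$ over the part of $Z_n$ with $|z-z_n|\le R\rho_n$ is at most $\omega(A)+\lambda r\pi R^2$.

By Federer–Fleming compactness, a subsequence of the rescaled cycles converges locally to a closed integral current $Z_\infty$ on $F^\circ\times\mathbb C$. It is positive of type $(1,1)$, so it is a holomorphic cycle by King's theorem [K]. It satisfies
$$\int_{Z_\infty}\omega_0\le\omega(A),\qquad \mathrm{Area}\big(Z_\infty\cap\{|\zeta|\le R\}\big)=O(1+R^2),\qquad \int_{Z_\infty}\chi\,\omega_0\ge1 .$$
Sum the second bound over dyadic annuli. This shows that, in each holomorphic chart, the Fubini–Study form of $\zeta'$ has finite integral on $Z_\infty$. Together with the first bound, it follows that $Z_\infty$ has finite area in $W$. By Bishop's theorem [B], an analytic curve of finite area extends across an analytic subset. So the closure $\bar Z_\infty$ is an effective divisor in $W$ that does not contain $S_\infty$.

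*Step 4: its degree at infinity is at most $r$.* Topologically $W=\tilde F_0\times S^2$. So $\bar Z_\infty\cdot S_\infty=\int_{Z_\infty}\zeta^*\eta$ for any compactly supported 2-form $\eta\ge0$ on $\mathbb C$ of integral 1. The integral of $\zeta^*\eta$ over $Z_n$, where $\zeta=(z-z_n)/\rho_n$, is exactly $r$.

Let $\psi\colon F^\circ\to[0,1]$ have compact support and equal 1 near $F_0\setminus\operatorname{int}\mathcal N$. The map $f$ is $J_{\epsilon_n}$-holomorphic on $\mathcal N$. Hence $(1-\psi)\zeta^*\eta\ge0$ on $Z_n$ for large $n$, and so $\int_{Z_\infty}\psi\,\zeta^*\eta\le r$. Letting $\psi$ increase to 1 gives $\bar Z_\infty\cdot S_\infty\le r$.

*Step 5: the contradiction.* Since $\int_{Z_\infty}\chi\,\omega_0>0$, some irreducible component $C$ of $\bar Z_\infty$ has degree $k\ge1$ over $\tilde F_0$. All components meet $S_\infty$ nonnegatively. So $D=C\cap S_\infty$ is an effective divisor on $\tilde F_0$ of degree at most $r$. Locally $C$ has an equation
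$$a_0\zeta'^k+a_1\zeta'^{k-1}+\dots+a_k=0,\qquad D=\operatorname{div}a_0 .$$

Suppose $c>0$. The average of the $k$ values of $\zeta$ on $C$ is globally defined, and locally equals $\phi-a_1/(ka_0)$. It is therefore a smooth section of $\mathcal O(D)$ satisfying (5). This contradicts (G2).

Suppose $c=0$. We may take $\zeta'=\zeta$. The ratios $a_l/a_0$ are then global meromorphic functions with poles bounded by $D$, so they are constant by (G1). Hence $C=\tilde F_0\times\{\zeta_0\}$. For large $n$, the disc of radius $\rho_n/2$ about $z_n+\rho_n\zeta_0$ then has $\mu_n$-measure greater than 1. Since $c=0$, we also have $\rho_n/2\ge\epsilon_n$ for large $n$. This contradicts the minimality of $\rho_n$. ∎

## 5. The local weights agree

Let $C$ be a connected embedded horizontal $j$-curve that misses the critical points. Assume that it meets its constraints once each, transversely to the fibres, with $\sum c_i=2d(C)$. Let $m=1$, unless $C$ is a null torus, in which case $m\ge1$ is arbitrary. Everything in this section is local near $C$, so we shrink $\mathcal N$ until it misses $C$.

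### 5.1 Local counts of sections

Let $U$ be a small tubular neighbourhood of $C$. Locally over $B$, the set $\bar U$ lies in a single bounded fibred chart. Consider constrained holomorphic sections of the relative Hilbert scheme of $m\,C\cdot F$ points whose divisors are supported in $\bar U$. They have cycle class $m[C]$, so the constrained problem has index zero.

For a bounded family of admissible structures, both $\sigma_k$ and $\partial_{\bar z}\sigma_k$ are bounded on these sections. They are therefore bounded in $W^{1,p}$. If $J_n\to\mathbb J_j$ in $C^0$, then by Lemma 2 such $J_n$-sections subconverge uniformly to $s_Z$, for some constrained $j$-cycle $Z\subset\bar U$ of class $m[C]$.

Suppose no such cycle $Z$ meets $\partial U$. Define $I(U,m,j)$ to be the signed count of these sections for a generic smooth admissible $J$ close to $\mathbb J_j$. Transversality holds because the right side of (2) can be perturbed arbitrarily. By the compactness just noted and the usual cobordism argument, $I(U,m,j)$ is independent of $J$ and locally constant in $j$.

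If $(C,m)$ is nondegenerate, Lemma 1 allows us to define $\mathrm{ds}(C,m)=I(U,m,j)$ for all small $U$.

Now let $Z=\sum m_aC_a$ be a Taubes cycle with components of this kind. Near $s_Z$, the Hilbert scheme and $\mathbb J_j$ are fibre products. Choosing a product perturbation shows that the signed count of sections near $s_Z$ is
$$\mathrm{ds}(Z)=\pm\prod_a\mathrm{ds}(C_a,m_a),\tag{6}$$
with the same permutation sign as in $\mathrm{gr}(Z)$.

**Proposition 7.** *For every nondegenerate pair as above, $\mathrm{ds}(C,m)=\mathrm{gr}(C,m)$.*

We argue by induction on $m$. Let $\mathcal M$ be the universal moduli space of pairs $(j,C)$ as above, with $C\subset X\setminus\mathcal N$ and with the class and constraints fixed. By the proof of Lemma 3, it is a separable Banach manifold. The projection $\pi\colon\mathcal M\to\mathcal J$ is Fredholm of index zero, and $d\pi$ has the same kernel and cokernel as $L_C$.

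Let $\mathcal M^{\rm nd}$ be the open set where $(C,m)$ is nondegenerate. By Lemma 1, the function
$$\delta(j,C)=\varepsilon(C)\big(\mathrm{ds}(C,m)-\mathrm{gr}(C,m)\big)$$
is locally constant on $\mathcal M^{\rm nd}$. We show that it takes a single value in each component of $\mathcal M$, and then that this value is zero.

### 5.2 The function $\delta$ is constant in each component

Call a point of $\mathcal M$ a *fold* if $\ker L_C$ is one-dimensional and the intrinsic second derivative of $\pi$ on it is nonzero. In suitable charts $\pi$ is then $(y,a)\mapsto(y,a^2)$ with $a\in\mathbb R$. For $a\neq0$, the points $(y,\pm a)$ have opposite signs $\varepsilon$.

Let $\mathcal W$ be the set of points that are neither regular nor folds. It lies in a countable union of submanifolds of codimension two. To see this, stratify by $\dim\ker L_C$, and take $0\neq\eta\in\operatorname{coker}L_C$. Nonzero elements of the kernel and cokernel do not vanish on any open set.

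- If $\xi_1,\xi_2\in\ker L_C$ are independent, then the functionals $a\mapsto\int\langle a\xi_k,\eta\rangle$ are independent on the perturbations in (P). They are the differentials of two equations satisfied by the stratum.
- If $\xi$ spans $\ker L_C$, then (P) gives one equation with nonzero differential. Adding $a(z)w^2$ to $b$ near a free point leaves $L_C$ unchanged. It changes the second derivative by a nonzero multiple of $\int\langle a\xi^2,\eta\rangle$. This gives a second, independent equation.

Let $\mathcal M^\circ\subset\mathcal M\setminus\mathcal W$ consist of those $(j,C)$ for which every horizontal null $j$-torus $C'\subset X\setminus\mathcal N$ is also regular or a fold. For $C'\ne C$, the perturbations above can be made near $C'$ and away from $C$. So $\mathcal M\setminus\mathcal M^\circ$ is covered by the images of countably many Fredholm maps of index $-2$. By the Sard–Smale theorem, $\mathcal M^\circ$ meets each connected open subset of $\mathcal M$ in a dense, path-connected set.

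It therefore suffices to prove the following.

**Claim.** *Each $(j_1,C_1)\in\mathcal M^\circ$ has a neighbourhood in which $\mathcal M^{\rm nd}$ is dense and $\delta$ is constant.*

Regular points and folds are isolated in the fibres of $\pi$. So $j_1$ has only countably many horizontal null tori in $X\setminus\mathcal N$. Choose a small radius different from the maximal distance to $C_1$ on each of them, and let $U$ be the tubular neighbourhood of $C_1$ of that radius. By Lemma 1, we have:

- for $j$ near $j_1$, the constrained $j$-curves of class $[C_1]$ in $\bar U$ are exactly the points of $\pi^{-1}(j)$ near $(j_1,C_1)$;
- no null $j_1$-torus contained in $\bar U$ meets $\partial U$.

Hence $I(U,m,j)$ is defined and constant for $j$ near $j_1$.

For generic $j$ near $j_1$, the constrained cycles of class $m[C_1]$ in $U$ are finitely many Taubes cycles, by Lemmas 1 and 3. Distinct tori among their components are disjoint, because their intersection number is zero. Let $G(j)$ be the sum of the weights $\mathrm{gr}$ of these cycles.

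*The number $G(j)$ is also constant.* For $m=1$ it is the local degree of $\pi$. For $m>1$, let $\Lambda\subset\pi_1U$ have index $n\le m$, and let $U_\Lambda$ be the corresponding cover. Let $N_\Lambda$ be the signed count of holomorphic tori representing the positive generator of $H_2(U_\Lambda)$.

These tori are simple. They cannot degenerate, because $U_\Lambda$ is aspherical. For structures near the lift of $j_1$ they stay away from the boundary. The ordinary cobordism argument, with arbitrary small perturbations on $U_\Lambda$, shows that $N_\Lambda$ is independent of $j$.

A torus $C'\subset U$ of class $k[C_1]$ contributes to $N_\Lambda$ exactly when $\Lambda\subset\pi_1C'$. It then has $k$ lifts, each of sign $\varepsilon(C',\Lambda)$ and of degree $l=n/k$ over $C'$. Replace $T$ by $T^k$ in (1) and multiply over all $C'$. Since $1/l=k/n$, we find that $G(j)$ is the coefficient of $T^m$ in
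$$\prod_{n\le m}\Phi(T^n)^{\frac1n\sum_{[\pi_1U:\Lambda]=n}N_\Lambda}.$$
So it is constant.

Each cycle of class $m[C_1]$ in $U$ either equals $mC'$ with $[C']=[C_1]$, or has all multiplicities less than $m$. By (6) and the inductive hypothesis, cycles of the second kind contribute equally to $I$ and $G$. Thus
$$\sum_{C'\subset U,\ [C']=[C_1]}\varepsilon(C')\,\delta(j,C')=I(U,m,j)-G(j)\tag{7}$$
is independent of the generic $j$ near $j_1$.

If $(j_1,C_1)$ is regular, the sum has one term, and the Claim follows from Lemma 3 and the local constancy of $\delta$.

If it is a fold, each half $\{\pm a>0\}$ of a fold chart is connected and consists of regular points. Apply the regular case along $\mathcal M^\circ$. It shows that $\mathcal M^{\rm nd}$ is dense in each half and that $\delta$ has a single value $\delta_\pm$ there. The sum (7) is $\pm(\delta_+-\delta_-)$ on one side of the image of the fold, and is empty on the other. So $\delta_+=\delta_-$. This proves the Claim.

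### 5.3 Each component contains a point where $\delta=0$

Start at a point of $\mathcal M^{\rm nd}$. We may assume that $j$ is smooth. We deform this point within $\mathcal M$ in three steps.

*Step 1: straighten the branch points.* Near a branch point of $f|_C$, parametrise $C$ in a fibred chart by $u(\zeta)=(\zeta^k,w(\zeta))$, with $k\ge2$ and $w(0)=0$. The holomorphic curve equation is
$$\partial_{\bar\zeta}w=k\bar\zeta^{\,k-1}\,b(u(\zeta)).$$
So $w=a\zeta+O(|\zeta|^2)$, and $a\ne0$ because $C$ is embedded. Let $\chi$ be a cutoff equal to 1 near $0$, and put
$$w_\tau=w+\tau\,\chi(\zeta/\rho)\,(a\zeta-w),\qquad 0\le\tau\le1 .$$
For small $\rho$ this is a $C^1$-small change. It gives embeddings $u_\tau$ with the same intersections with the constraints.

The function $\partial_{\bar\zeta}w_\tau/(k\bar\zeta^{\,k-1})$ is smooth in $(\tau,\zeta)$, since it equals $(1-\tau)b(u(\zeta))$ near $\zeta=0$. Extending it off the image of $u_\tau$ gives a path in $\mathcal J$, starting at $j$, that makes $u_\tau$ holomorphic. At $\tau=1$ the curve is $z=(w/a)^k$ near the branch point.

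*Step 2: make $j$ integrable near $C$.* Every point of the new curve $C$ has a fibred chart in which $C$ is holomorphic for $b=0$. Use such charts around the finitely many points of $C$ in a fibre. Over a small disc in $B$, this gives an integrable fibred structure near $C$ that makes $C$ holomorphic.

Patch these structures with a partition of unity pulled back from $B$. This preserves both the equation $\partial_{\bar w}b=0$ and the holomorphicity of $C$. Extend the result to an element of $\mathcal J$. The fibred structures making $C$ holomorphic form an affine space, so we remain in the same component of $\mathcal M$.

*Step 3: choose the normal bundle.* By (P), we can give $N_C$ any holomorphic structure of its degree, keeping $j$ integrable near $C$. If $C$ is a null torus, choose $N_C$ non-torsion. Then $(C,m)$ is nondegenerate.

Otherwise, let $x$ be the divisor of point constraints on $C$, and let $y_1,\dots,y_{2q}$ be its points on circles. Then $\deg x+q=d(C)=\chi(N_C)$. Choose $N_C$ so that
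$$N_C(-x-y_1-\dots-y_q)\quad\text{and}\quad N_C(-x-y_{q+1}-\dots-y_{2q})$$
have no cohomology. Then $H^1(N_C(-x))=0$. Each half of the list of evaluations $e_1,\dots,e_{2q}$ at the $y_l$ is a basis of $H^0(N_C(-x))^*$.

The wedge product of the real functionals $\operatorname{Re}(e^{i\alpha_l}e_l)$ is a trigonometric polynomial in the phases $\alpha_l$. One of its coefficients is a nonzero multiple of $e_1\wedge\dots\wedge e_q\wedge\bar e_{q+1}\wedge\dots\wedge\bar e_{2q}$. So it is nonzero for some choice of phases. By (P), we can realise these phases by conjugating $D_C$ with a gauge transformation supported near the $y_l$. Now $L_C$ is invertible.

*The weights in this model.* A neighbourhood of $C$ is now a complex surface, so $\mathbb J_j$ is integrable near $s=s_{mC}$. The vertical tangent bundle along $s$ is $f_*\mathcal O_{mC}(mC)$. Since $f|_{mC}$ is finite, the linearised operator at $s$ is complex linear with kernel and cokernel
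$$H^0(\mathcal O_{mC}(mC))\quad\text{and}\quad H^1(\mathcal O_{mC}(mC)).\tag{8}$$

For $m=1$ these are $H^0(N_C)$ and $0$. Both problems give $H^0(N_C)$ its complex orientation, and they have the same linearised constraints. So $\mathrm{ds}(C,1)=\varepsilon(C)$.

For a null torus, $\mathcal O_{mC}(mC)$ has a filtration with quotients $N_C,N_C^2,\dots,N_C^m$. These have no cohomology, so $\mathrm{ds}(C,m)=1$. All signs in (1) are positive, so $\mathrm{gr}(C,m)=1$ too.

Thus $\delta=0$ at this point, and Proposition 7 follows. ∎

## 6. Proof of Theorem A

In case (a), first choose $j_*$ and $\nu$ as in Lemma 5. In all cases choose an $\omega$-tame $j$ as in Lemma 3.

Let $\mathcal Z$ be the set of horizontal constrained $j$-cycles in class $A$. By Lemma 4, its elements are Taubes cycles to which Section 5 applies. It is discrete by Lemma 1. It is compact, by Proposition 6 with $\epsilon_n=0$ in case (a), and by Lemma 4 in the other cases. So it is finite.

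**The Gromov invariant.** Fix small disjoint neighbourhoods of the elements of $\mathcal Z$ in the space of cycles. In case (a), let $J'=J_\epsilon$ with $\epsilon>0$ small. Otherwise let $J'=j$.

Every constrained $J'$-cycle in class $A$ lies in one of these neighbourhoods. In case (a) this follows from Gromov compactness and Proposition 6, and otherwise from Lemma 4. By compactness, it remains true after a sufficiently small generic perturbation of $J'$ and $\Gamma$. By Lemma 1, each neighbourhood contains exactly one such cycle, with unchanged weight. Hence
$$Gr(A;\Gamma)=\sum_{Z\in\mathcal Z}\mathrm{gr}(Z).\tag{9}$$

**The Donaldson–Smith invariant.** Fix a section class $\beta$ with cycle class $A$. Let $J_n\to\mathbb J_j$ be smooth admissible structures, and let $u_n$ be constrained stable $J_n$-maps of the genus of $B$ in class $\beta$.

Gromov compactness holds for $C^0$-convergent continuous almost complex structures [IS, Theorem 1]. So a subsequence converges to a section together with holomorphic spheres in fibres. By Lemma 2, the section is $s_Z$ for a horizontal cycle $Z$.

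A holomorphic sphere in $Y_t$ has cycle class $kF$ with $k\ge0$. Here $k=0$ exactly when its underlying 0-cycle is constant. We claim that $k=0$ for every sphere in the limit.

In cases (b)–(d), add to $Z$ the fibres swept out by the spheres, with their multiplicities. The result is a constrained cycle in class $A$. It is horizontal by Lemma 4, which proves the claim.

In case (a), suppose a sphere has $k>0$. Lifting its moving points to the normalisation gives a nonconstant map $\mathbb P^1\to S^e\tilde F_t$ with $e\le r$. Its composition with the Abel–Jacobi map is constant. This gives a nonconstant meromorphic function of degree at most $r$, contradicting (G1).

It follows that $Z\in\mathcal Z$. In particular $Z$ misses the critical points, so each subscheme $s_Z(t)$ is determined by its 0-cycle. All the spheres are therefore constant. The marked points lie in distinct fibres, so stability excludes constant spheres as well. Hence, for large $n$, the maps $u_n$ are sections, and they converge uniformly to $s_Z$.

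Thus, for generic smooth admissible $J$ close to $\mathbb J_j$, every constrained stable map in class $\beta$ is a transversally cut out section near some $s_Z$. The Gromov–Witten invariant in class $\beta$ is therefore the sum of $\mathrm{ds}(Z)$ over those $Z\in\mathcal Z$ with $[s_Z]=\beta$. Summing over $\beta$ and using (6), Proposition 7 and (9),
$$DS(A;\Gamma)=\sum_{Z\in\mathcal Z}\mathrm{ds}(Z)=\sum_{Z\in\mathcal Z}\mathrm{gr}(Z)=Gr(A;\Gamma).\qquad\blacksquare$$

## 7. Proof of Theorem B

Here $A^2=2r$ and $K\cdot A=2g-2-2r$, so $d(A)=d=2r-g+1$.

On $\Sigma_g\times S^2$, a class with $d(A)\ge0$ and $A\cdot[S^2]\ge0$ has $|Gr(A)|=(1+A\cdot[S^2])^g$ for point constraints. This is the wall-crossing computation of Li and Liu [LL1, LL2]. For our class it gives $2^g$.

To compute $DS$, take a general complex curve $\Sigma$ of genus $g$, the product complex structure on $Y=S^r\Sigma\times\mathbb P^1$, and general points $(x_i,t_i)$. Rational curves in $S^r\Sigma$ lie in linear systems. So a stable map with cycle class $A$ has one of two forms:

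1. a section $t\mapsto D+\phi^{-1}(t)$, where $\phi\colon\Sigma\to\mathbb P^1$ has degree $e$ with $1\le e\le r$, and $D$ is effective of degree $r-e$;
2. a constant section at a member of such a pencil, with a line attached in one fibre.

By Brill–Noether theory, maps $\phi$ of degree $e$ exist only if $2e-g+1\ge3$, and they then form a space of dimension $2e-g+1$. So $DS=0$ if $d\le2$. This agrees with the stated formula, by the symmetry of the binomial coefficients.

Let $d\ge3$. The cycles of the first form with $e<r$ depend on $r+e-g+1<d$ parameters. Those of the second form depend on at most $r+e-g<d$ parameters. Neither kind passes through $d$ general points. The constrained stable maps are therefore exactly the maps $\phi$ of degree $r$ with $\phi(x_i)=t_i$.

By the Gieseker–Petri theorem, $H^1(\phi^*T\mathbb P^1)=0$, so these sections are unobstructed by (8). By Sard's theorem the constraints are transverse. Each map thus counts $+1$.

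Their number is the Tevelev degree computed in [CPS, Theorem 6] and [FL]. With $s=g-r$, it is
$$2^g-2\sum_{i<s}\binom gi+(s-1)\binom gs-(s+1)\binom g{s+1}.$$
Since $(s+1)\binom g{s+1}=r\binom gs$, this equals the stated formula. It is less than $2^g$ because $d>0$. ∎

## 8. Reducible fibres

Now allow singular fibres with two components meeting at one node. The facts about $Y$ quoted in Section 2.3 still hold [P1, P2].

**Addendum.** *Theorem A(a) remains true if $g(F')\ge2r+1$ for every component $F'$ of a reducible fibre. Theorem A(b) remains true if $A\cdot F'\ge g(F')$ for every such component.*

*Proof.* For (a), the only property of the genus of a normalised singular fibre used in Lemma 5 is that it is at least $2r+1$. So (G1) and (G2) can be arranged on each component. In Proposition 6, take $\chi$ supported in a component contained in $Z$. Steps 1–4 apply to the whole normalisation, and Step 5 applies to that component.

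For (b), the vertical part of a cycle has class $kF+\sum a_lF'_l$, where $k,a_l\ge0$ and the $F'_l$ are components of distinct reducible fibres. We have $(F'_l)^2=-1$ and $K\cdot F'_l=2g(F'_l)-1$. So (4) becomes
$$d(A)-d(P)=k(r-g+1)+\sum_l\Big(a_l\big(A\cdot F'_l-g(F'_l)\big)+\tfrac12a_l(a_l+1)\Big).$$
Inequality (3) is unchanged, and together they force $k=0$ and all $a_l=0$.

Section 5 takes place away from the nodes. In Section 6, a sphere now sweeps out an effective sum of fibre components, which is zero exactly when its 0-cycle is constant. The rest of the proof is the same. ∎
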